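\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\HS}{\mathscr{B}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\emp}{\widehat\Xi_n}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Limit Theorems for Bures--Wasserstein Barycentres\\ without Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

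\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Santoro and Panaretos for
Bures--Wasserstein barycentres of covariance operators on a separable Hilbert
space, under their hypotheses. The difference of two optimal maps with a common
target solves a Sylvester equation. Averaging its solutions over the sample gives
an \emph{exact} linear equation for the estimation error, whose coefficient is
bounded above and below on the Hilbert--Schmidt operators. The rate of convergence
and the Gaussian limit both follow from this equation, with no Taylor expansion.
We also prove existence, uniqueness, the fixed-point equation and the strong law
of large numbers from first principles. The rate $n^{-1/2}$ holds in probability;
the almost sure rate, originally stated as $n^{-1/2}$, is
$(n^{-1}\log\log n)^{1/2}$.

\medskip
\noindent\textbf{MSC2020 classes:} 60B12, 60H25, 62R20
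\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In functional data analysis, neuroimaging and quantum information, a single
observation is often a covariance operator. To summarise a sample of such
observations one needs an average, and to draw inferences one needs to know how
that average fluctuates. A survey of applications can be found in
\cite[Section~2]{SP}.

Formally, let $\K$ be the set of non-negative trace-class operators on a separable
Hilbert space $\Hbb$, with the Bures--Wasserstein metric
\[
 \Pi(F,G)^2=\tr F+\tr G-2\tr\big[(F^{1/2}GF^{1/2})^{1/2}\big].
\]
Given i.i.d.\ copies $\Sigma_1,\Sigma_2,\dots$ of a random element $\Sigma$ of
$\K$, a barycentre (or Fr\'echet mean) $\Xi$ and an empirical barycentre $\emp$
are minimisers over $\K$ of, respectively,
\[
 \Psi(F)=\E\big[\Pi(\Sigma,F)^2\big]
 \qquad\text{and}\qquad
 \Psi_n(F)=\frac1n\sum_{i=1}^n\Pi(\Sigma_i,F)^2 .
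\]

For matrices, Agueh and Carlier \cite{AC} characterised the barycentre by a
fixed-point equation, which says that the optimal maps issuing from it average to
the identity. Central limit theorems were obtained in \cite{AC2} and by Kroshnin,
Spokoiny and Suvorikova \cite{KSS}, who differentiate that equation. In infinite
dimensions the metric was brought into statistics by Pigoli et al.\ \cite{PADS},
and empirical barycentres were studied by Masarotto, Panaretos and Zemel
\cite{MPZ}. Santoro and Panaretos \cite{SP} then gave a strong law of large
numbers and a central limit theorem: if $\Sigma$ is comparable to a fixed
covariance, then $\sqrt n(\emp^{1/2}-\Xi^{1/2})$ is asymptotically Gaussian in the
Hilbert--Schmidt norm. Jaffe and Santoro \cite{JS} and Jaffe \cite{Jaffe} have
since extended the strong law to a weaker moment condition. Kim, Mer and P\'alfia
\cite{KMP} develop a differential approach to barycentres of boundedly invertible
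operators, a class disjoint from $\K$ in infinite dimensions. For the central
limit theorem on $\K$ we know of no argument other than that of \cite{SP}.

Here we give a new proof of that theorem (Theorem~\ref{thm:clt}), including a
formula for the limit. We first prove existence and uniqueness
(Theorem~\ref{thm:exist}), the strong law (Theorem~\ref{thm:lln}) and the
fixed-point equation (Proposition~\ref{prop:fixed}). The three theorems correspond
to Theorems 4, 1 and 2 of \cite{SP}, in that order, and no result of that paper is
used. One clause has to be amended. The rate $\Pi(\emp,\Xi)=O(n^{-1/2})$ is stated
in \cite[Theorem~4]{SP} as holding almost surely, which fails already for
$\Hbb=\mathbb R$ (Remark~\ref{rem:lil}). We prove it in probability, together with
the sharp almost sure rate. Strong convergence of the empirical optimal maps
appears along the way (Proposition~\ref{prop:maps}), but only under the hypothesis
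of the central limit theorem, not in the generality of \cite[Theorem~3]{SP}.

The difficulty in infinite dimensions, identified in \cite{SP}, is that an optimal
map does not depend norm-continuously on its source, so the argument of \cite{KSS}
is unavailable. The route taken in \cite{SP} is to expand a different fixed-point
functional. This calls for a calculus of the unbounded derivative of the operator
square root, a weighted estimate of the Taylor remainder, and the inversion of an
unboundedly invertible operator on the terms of the expansion. We keep the optimal
maps and \emph{subtract} their defining equations instead of differentiating them.
The result is an identity (Lemma~\ref{lem:secant}) with no remainder, in which
every operator is bounded and every operator to be inverted is bounded below.

Several ingredients are classical. That the difference of solutions of Riccati
equations satisfies a Sylvester equation is a standard device \cite{LR}, and the
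multipliers we use to solve it are elementary double operator integrals \cite{BS}.
The idea of bounding the optimal maps on both sides by means of the fixed-point
equation comes from \cite{SP}. What we believe to be new is
Lemma~\ref{lem:secant}, with its uniform bounds, and its use to linearise the
barycentre exactly.

\section{Background and Notation}

\subsection{Preliminaries}

Throughout, $\Hbb\neq\{0\}$ is a real separable Hilbert space. We write
$\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator,
Hilbert--Schmidt and trace norms, and recall that $\|XY\|_1\le\|X\|_2\|Y\|_2$. The
Hilbert space of all Hilbert--Schmidt operators, self-adjoint or not, is $\HS$.
The operator $f\otimes g$ sends $u$ to $\langle g,u\rangle f$. The symbol $\preceq$
denotes the usual order on self-adjoint operators, on $\Hbb$ or on $\HS$, and a
scalar in such an inequality stands for a multiple of the identity. We write
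$F\succ0$, or $F\in\K_+$, if $F\in\K$ is injective; then $F^{1/2}$ has dense range.

We use the L\"owner--Heinz inequality \cite{Ped},
\begin{equation}\label{eq:LH}
 0\preceq X\preceq Y\quad\Longrightarrow\quad X^{1/2}\preceq Y^{1/2},
\end{equation}
and three textbook facts on strong (pointwise) convergence of operators on a
Hilbert space.
\begin{enumerate}
\item[(S1)] For a bounded sequence, strong convergence can be checked on a dense
set. Bounded monotone sequences of self-adjoint operators converge strongly, and
so do products of strongly convergent sequences.
\item[(S2)] If $X_n\to X$ strongly, all are invertible and
$\sup_n\|X_n^{-1}\|_\infty<\infty$, then $X_n^{-1}\to X^{-1}$ strongly.
\item[(S3)] If $X_n\to X$ strongly on $\Hbb$ and $Y\in\HS$, then $X_nY\to XY$ and
$YX_n^*\to YX^*$ in $\HS$.
\end{enumerate}

From probability we need the classical theorems for i.i.d.\ sums
\cite[Corollary~7.10, Theorem~10.5 and Chapter~8]{LT}. In a separable Banach
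space, averages of integrable variables converge almost surely to their mean. In a
separable Hilbert space, if the $Y_i$ are centred and $\E\|Y_1\|^2<\infty$, then
$n^{-1/2}\sum_{i\le n}Y_i$ converges in law to a centred Gaussian element with the
covariance of $Y_1$, and its norm is almost surely $O(\sqrt{\log\log n})$.
Expectations of random operators are taken pointwise: $\E[X]h=\E[Xh]$.

\subsection{Optimal Maps between Gaussian Measures}

For $F\in\K_+$ and $\Sigma\in\K$, we write $T_F^\Sigma$ for a bounded solution
$T\succeq0$ of $TFT=\Sigma$, when there is one. It is the optimal map between the
centred Gaussian measures with these covariances, but we only use the equation.
The following facts go back to Pedersen and Takesaki \cite{PT}.

\begin{lemma}\label{lem:maps}
Let $F\in\K_+$.
\begin{enumerate}
\item[(i)] If $\Sigma\in\K$ and $\Sigma\preceq\lambda^2F$ with $\lambda>0$, then
$T_F^\Sigma$ exists and $T_F^\Sigma\preceq\lambda$.
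\item[(ii)] If $S,T\succeq0$ are bounded and $SFS\preceq TFT$, then $S\preceq T$.
Hence $T_F^\Sigma$ is unique, increasing in $\Sigma$ and decreasing in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:LH}, $(F^{1/2}\Sigma F^{1/2})^{1/2}\preceq\lambda F$. So the
formula
\begin{equation}\label{eq:form}
 \langle TF^{1/2}x,F^{1/2}y\rangle
 =\langle (F^{1/2}\Sigma F^{1/2})^{1/2}x,y\rangle
\end{equation}
defines a bounded form on the range of $F^{1/2}$, and thus an operator
$0\preceq T\preceq\lambda$. Squaring $F^{1/2}TF^{1/2}$ and cancelling the outer
factors gives $TFT=\Sigma$.

(ii) We have $(F^{1/2}SF^{1/2})^2\preceq(F^{1/2}TF^{1/2})^2$. Apply \eqref{eq:LH}
and cancel the outer factors. For monotonicity in $F$, note that if $F\preceq F'$
and $S=T_{F'}^\Sigma$, then $SFS\preceq SF'S=\Sigma$.
\end{proof}

\subsection{The Bures--Wasserstein Space}

It is convenient to work with the symmetric function
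\[
 \varphi(\Sigma,F)=\tr\big[(F^{1/2}\Sigma F^{1/2})^{1/2}\big]
 =\|\Sigma^{1/2}F^{1/2}\|_1\le(\tr\Sigma\,\tr F)^{1/2},
\]
so that $\Pi(\Sigma,F)^2=\tr\Sigma+\tr F-2\varphi(\Sigma,F)$. Since
$\varphi(F,G)\ge\tr(F^{1/2}G^{1/2})$,
\begin{equation}\label{eq:PiHS}
 \Pi(F,G)\le\|F^{1/2}-G^{1/2}\|_2 .
\end{equation}
The two sides of \eqref{eq:PiHS} are metrics defining the same separable topology
\cite[Proposition~4]{MPZ}; we need this only for measurability.

We give $\K_r=\{F\in\K:\tr F\le r\}$ the \emph{weak} operator topology. The trace
is weakly lower semicontinuous on non-negative operators, being a supremum of
finite sums of diagonal entries. Hence $\K_r$ is weakly closed in an operator-norm
ball, and is therefore compact and metrisable.

\begin{lemma}\label{lem:fid}
Let $\Sigma\in\K$.
\begin{enumerate}
\item[(i)] The function $\varphi(\Sigma,\cdot)$ is weakly continuous on each $\K_r$.
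\item[(ii)] It is midpoint concave on $\K$, and strictly so if $\Sigma\succ0$.
\item[(iii)] If $\Sigma=TFT$ with $F\in\K$ and $T\succeq0$ bounded, then
$\varphi(\Sigma,F)=\tr(TF)$, and $2\varphi(\Sigma,G)\le\tr(TF)+\tr(TG)$ for all
$G\in\K$.
\end{enumerate}
\end{lemma}

Part (ii) is well known, and we follow the argument in \cite{KMP} (see also
\cite{BJL}). Part (iii) is the easy half of Alberti's variational formula
\cite{Alb}.

\begin{proof}
(i) Let $\pi_k$ be finite-rank projections increasing to $I$. The function
\[
 F\mapsto\|\pi_k\Sigma^{1/2}F^{1/2}\|_1
 =\tr\big[(\pi_k\Sigma^{1/2}F\Sigma^{1/2}\pi_k)^{1/2}\big]
\]
depends continuously on finitely many numbers $\langle Fx,y\rangle$. On $\K_r$ it
is within $\sqrt r\,\|(I-\pi_k)\Sigma^{1/2}\|_2\to0$ of $\varphi(\Sigma,\cdot)$.

(ii) Let $X_0,X_1,X$ be the values of $(\Sigma^{1/2}F\Sigma^{1/2})^{1/2}$ at $F_0$,
$F_1$ and their midpoint. Then $4X^2=(X_0+X_1)^2+(X_0-X_1)^2$, so
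$2X\succeq X_0+X_1$ by \eqref{eq:LH}. Equality of the traces forces $2X=X_0+X_1$,
hence $X_0=X_1$, and hence $F_0=F_1$ if $\Sigma\succ0$.

(iii) The first claim holds because $F^{1/2}\Sigma F^{1/2}=(F^{1/2}TF^{1/2})^2$.
For the second,
\[
 \varphi(\Sigma,G)=\|F^{1/2}TG^{1/2}\|_1
 \le\|F^{1/2}T^{1/2}\|_2\,\|T^{1/2}G^{1/2}\|_2
 \le\tfrac12\big(\tr(TF)+\tr(TG)\big).\qedhere
\]
\end{proof}

\section{Random Covariances and their Barycentres}

We consider the following conditions on a random element $\Sigma$ of $\K$, keeping
the labels of \cite{SP}.
\begin{enumerate}
\item[\textbf{A(1)}] $\E[\tr\Sigma]<\infty$.
\item[\textbf{A(2)}] $\Pbb(\Sigma\succ0)>0$.
\item[\textbf{B(2)}] For some fixed $R\in\K_+$ we have $cR\preceq\Sigma\preceq CR$
almost surely, where $c=c(\Sigma)$ and $C=C(\Sigma)$ are positive and finite, and
$\E[C]<\infty$.
\end{enumerate}
We may take $c$ and $C$ measurable, since the best constants are semicontinuous in
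$\Sigma$. Condition B(2) implies the other two, and it is inherited almost surely
by the empirical law of a sample, with the same $R$, $c$ and $C$. No moment of
$1/c$ is assumed.

\subsection{Existence and Uniqueness}

Without A(1), the functional $\Psi$ is identically infinite. With it, weak
compactness of $\K_r$ yields a minimiser.

\begin{theorem}\label{thm:exist}
Under \textup{A(1)}, a barycentre of $\Sigma$ exists, and every barycentre has
trace at most $4\E[\tr\Sigma]$. Under \textup{A(1)} and \textup{A(2)} it is unique.
\end{theorem}

\begin{proof}
Put $m=\E[\tr\Sigma]$ and $\Phi=\E[\varphi(\Sigma,\cdot)]$, so that
$\Psi=m+\tr-2\Phi$. Since $\Phi(F)\le(m\tr F)^{1/2}$, we have $\Psi(F)>\Psi(0)$
whenever $\tr F>4m$. Thus, for any $r\ge4m$, the barycentres are exactly the
minimisers of $\tr-2\Phi$ on $\K_r$. By Lemma~\ref{lem:fid}(i) and dominated
convergence, this function is lower semicontinuous on the compact set $\K_r$, so
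it attains its minimum. Under A(2), it is strictly midpoint convex by
Lemma~\ref{lem:fid}(ii).
\end{proof}

\subsection{Law of Large Numbers}

The next lemma upgrades weak convergence of minimisers to convergence in $\Pi$.
The scheme is that of \cite{LL,JS,Jaffe}, made short here by
Lemma~\ref{lem:fid}(i).

\begin{lemma}\label{lem:argmin}
Let $\Phi_n\to\Phi$ in the space $C(\K_r)$ of continuous functions with the
supremum norm, and let $F_n$ minimise $\tr-2\Phi_n$ on $\K_r$. Then $\{F_n\}$ is
relatively compact for $\Pi$, and its limit points minimise $\tr-2\Phi$ on $\K_r$.
\end{lemma}

\begin{proof}
Any subsequence has a further subsequence converging weakly to some $F$. Along it
$\Phi_n(F_n)\to\Phi(F)$, so for every $G\in\K_r$,
\[
 \tr F-2\Phi(F)\le\limsup\tr F_n-2\Phi(F)\le\tr G-2\Phi(G).
\]
Hence $F$ is a minimiser, and the choice $G=F$ gives $\limsup\tr F_n\le\tr F$. By
Lemma~\ref{lem:fid}(i), $\limsup\Pi(F_n,F)^2\le2\tr F-2\varphi(F,F)=0$.
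\end{proof}

\begin{theorem}\label{thm:lln}
Assume \textup{A(1)}. Almost surely, every sequence $\{\emp\}$ of empirical
barycentres is relatively compact in $(\K,\Pi)$, and all its limit points are
barycentres of $\Sigma$. In particular, if the barycentre $\Xi$ is unique, then
$\Pi(\emp,\Xi)\to0$ almost surely.
\end{theorem}

\begin{proof}
Fix $r>4\E[\tr\Sigma]$. The map $\Sigma\mapsto\varphi(\Sigma,\cdot)$ into the
separable Banach space $C(\K_r)$ is continuous, because
\begin{equation}\label{eq:lip}
 \sup_{F\in\K_r}|\varphi(\Sigma,F)-\varphi(\Sigma',F)|
 \le\sqrt r\,\|\Sigma^{1/2}-\Sigma'^{1/2}\|_2 ,
\end{equation}
and its norm is at most $(r\tr\Sigma)^{1/2}$. By the strong law, almost surely
$n^{-1}\sum_i\varphi(\Sigma_i,\cdot)\to\E[\varphi(\Sigma,\cdot)]$ in $C(\K_r)$ and
$4n^{-1}\sum_i\tr\Sigma_i\le r$ eventually. From then on all empirical barycentres
lie in $\K_r$ by Theorem~\ref{thm:exist}, and Lemma~\ref{lem:argmin} applies.
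\end{proof}

\subsection{Fixed-Point Equation and Regularity}

We assume B(2) from now on. The optimal maps from the barycentre are not yet known
to exist, so we obtain them as monotone limits of the maps from $\Xi+sR$.

\begin{proposition}\label{prop:fixed}
Assume \textup{B(2)}, and put $a=\E[\sqrt c\,]>0$ and $b=\E[\sqrt C\,]<\infty$. The
barycentre $\Xi$ is injective, the map $T=T_\Xi^\Sigma$ exists almost surely, and
\[
 \E[T]=I,\qquad \frac{\sqrt c}{b}\preceq T\preceq\frac{\sqrt C}{a}.
\]
Moreover, $\Xi^{1/2}=LR^{1/2}$ for an operator $L$ with $\|L\|_\infty\le b$.
\end{proposition}

\begin{proof}
\emph{Step 1: adding a covariance.} Let $G\in\K$ dominate a positive multiple of
$R$. By Lemma~\ref{lem:maps}(i), $T_{\Xi+G}^\Sigma$ exists and has integrable norm.
Lemma~\ref{lem:fid}(iii) gives
$2\varphi(\Sigma,\Xi)\le2\varphi(\Sigma,\Xi+G)-\tr(T_{\Xi+G}^\Sigma G)$, whence
\begin{equation}\label{eq:first}
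 0\le\Psi(\Xi+G)-\Psi(\Xi)\le\tr G-\E\big[\tr(T_{\Xi+G}^\Sigma G)\big].
\end{equation}
For $s>0$ put $T_s=T_{\Xi+sR}^\Sigma$. Given $\delta>0$ and $v$ in the range of
$R^{1/2}$, take $G=t(v\otimes v+\delta R)$ with $t>0$ so small that $G\preceq sR$.
Then $T_s\preceq T_{\Xi+G}^\Sigma$, and \eqref{eq:first} yields
$\E\langle T_sv,v\rangle\le\|v\|^2+\delta\tr R$. As $\delta$ is arbitrary and such
$v$ are dense, $\E[T_s]\preceq I$.

\emph{Step 2: the limit $s\downarrow0$.} With the deterministic operator
$U_s=T_{\Xi+sR}^R$, Lemma~\ref{lem:maps}(ii) gives
$\sqrt c\,U_s\preceq T_s\preceq\sqrt C\,U_s$. Taking expectations on the left,
$aU_s\preceq I$, and so $T_s\preceq\sqrt C/a$. Since $T_s$ increases as $s$
decreases, it converges strongly to some $T$, and
\[
 T\Xi T=\Sigma,\qquad 0\preceq T\preceq\sqrt C/a,\qquad\E[T]\preceq I .
\]

\emph{Step 3: rescaling.} By Lemma~\ref{lem:fid}(iii),
$\Psi(t^2\Xi)=\Psi(0)+t^2\tr\Xi-2t\tr(\E[T]\,\Xi)$ for $t>0$. This is minimal at
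$t=1$, so $\tr((I-\E[T])\Xi)=0$. As $I-\E[T]\succeq0$, it follows that
$\Xi^{1/2}=\Xi^{1/2}\E[T]$. Therefore
\[
 \|\Xi^{1/2}h\|\le\E\|\Xi^{1/2}Th\|=\E\|\Sigma^{1/2}h\|\le b\,\|R^{1/2}h\|,
 \qquad h\in\Hbb .
\]
This defines $L$ and shows that $\Xi\preceq b^2R$. Consequently
$\frac{c}{b^2+s}(\Xi+sR)\preceq\Sigma=T_s(\Xi+sR)T_s$, and
Lemma~\ref{lem:maps}(ii) gives $T_s\succeq(c/(b^2+s))^{1/2}$. Hence
$T\succeq\sqrt c/b$. Now $\Xi=T^{-1}\Sigma T^{-1}$ is injective, and
$\Xi^{1/2}=\Xi^{1/2}\E[T]$ becomes $\E[T]=I$.
\end{proof}

\subsection{Convergence of Optimal Maps}

We now compare two optimal maps with the same target. Let $A$ and $B$ be the square
roots of two elements of $\K_+$, with orthonormal eigenbases $Ae_j=\alpha_je_j$ and
$Bf_k=\beta_kf_k$. For a bounded operator $X$ put
\[
 \Gamma X=AX+XB\in\HS .
\]
The map $\Gamma$ multiplies the entry $\langle e_j,Xf_k\rangle$ by
$\alpha_j+\beta_k>0$. It is therefore injective, and $\Gamma(\HS)$ is dense in
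$\HS$. Let $\cP$ and $\cQ=I-\cP$ be the operators on $\HS$ that multiply the same
entry by $\beta_k/(\alpha_j+\beta_k)$ and $\alpha_j/(\alpha_j+\beta_k)$,
respectively. They are self-adjoint contractions commuting with $\Gamma$ on $\HS$,
and for every bounded $X$,
\begin{equation}\label{eq:PQ}
 \cP\Gamma X=XB,\qquad \cQ\Gamma X=AX,\qquad
 \tfrac12\preceq\cP^2+\cQ^2\preceq1 .
\end{equation}
Given self-adjoint $T$ and $S$ with $\mu\preceq T,S\preceq\nu$ and $\mu>0$, define
the operator $\cM=\cM(A,B,T,S)$ on $\HS$ by
\begin{equation}\label{eq:M}
 \cM X=\cP\big(T^{-1}(\cP X)\big)+\cQ\big((\cQ X)S^{-1}\big).
\end{equation}

\begin{lemma}\label{lem:secant}
The operator $\cM$ is self-adjoint and invertible, with
$\mu\preceq\cM^{-1}\preceq2\nu$. If $TA^2T=SB^2S$, then
\begin{equation}\label{eq:secant}
 A(T-S)+(T-S)B=\cM^{-1}(B-A).
\end{equation}
\end{lemma}

\begin{proof}
Left multiplication by $T^{-1}$ and right multiplication by $S^{-1}$ are
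self-adjoint on $\HS$ and lie between $1/\nu$ and $1/\mu$. So
$1/(2\nu)\preceq\cM\preceq1/\mu$ by \eqref{eq:PQ}.

Put $\Delta=T-S$. The hypothesis can be written $A^2TS^{-1}=T^{-1}SB^2$. Using
\eqref{eq:PQ} twice,
\[
 \Gamma\cM\Gamma\Delta
 =T^{-1}\Delta B^2+A^2\Delta S^{-1}
 =(B^2-T^{-1}SB^2)+(A^2TS^{-1}-A^2)
 =B^2-A^2=\Gamma(B-A).
\]
Since $\Gamma$ is injective, $\cM\Gamma\Delta=B-A$.
\end{proof}

Apply Proposition~\ref{prop:fixed} both to the law of $\Sigma$ and to the empirical
law. We write $c_i=c(\Sigma_i)$, $C_i=C(\Sigma_i)$ and
\[
 A=\Xi^{1/2}=LR^{1/2},\qquad B_n=\emp^{1/2}=L_nR^{1/2},\qquad
 T_i=T_\Xi^{\Sigma_i},\qquad S_{i,n}=T_{\emp}^{\Sigma_i}.
\]
The empirical constants $a_n=n^{-1}\sum_i\sqrt{c_i}$ and
$b_n=n^{-1}\sum_i\sqrt{C_i}$ converge almost surely to $a$ and $b$, as do
$a_n'=\min(a,a_n)$ and $b_n'=\max(b,b_n)$. We have $\|L_n\|_\infty\le b_n$, and
both $T_i$ and $S_{i,n}$ lie between $\sqrt{c_i}/b_n'$ and $\sqrt{C_i}/a_n'$. For
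\[
 \cM_{i,n}=\cM(A,B_n,T_i,S_{i,n}),\qquad \cM_i=\cM(A,A,T_i,T_i),
\]
Lemma~\ref{lem:secant} therefore gives
\begin{equation}\label{eq:Mbounds}
 \frac{\sqrt{c_i}}{b_n'}\preceq\cM_{i,n}^{-1}\preceq\frac{2\sqrt{C_i}}{a_n'},
 \qquad
 \frac{\sqrt{c_i}}{b}\preceq\cM_i^{-1}\preceq\frac{2\sqrt{C_i}}{a}.
\end{equation}
Their averages $\cH_n=n^{-1}\sum_i\cM_{i,n}^{-1}$ and $\cH=\E[\cM_1^{-1}]$ satisfy
\begin{equation}\label{eq:Hbounds}
 \frac{a_n}{b_n'}\preceq\cH_n\preceq\frac{2b_n}{a_n'},\qquad
 \frac ab\preceq\cH\preceq\frac{2b}{a}.
\end{equation}
Finally, let
\[
 V_n=\frac1{\sqrt n}\sum_{i=1}^nR^{1/2}(T_i-I).
\]
The summands are i.i.d.\ and centred in $\HS$. They are square integrable, since
$\|R^{1/2}T_i\|_2^2\le C_i\tr R/a^2$.

\begin{proposition}\label{prop:linear}
Under \textup{B(2)}, almost surely and for every $n$,
\begin{equation}\label{eq:linear}
 \cH_n\big(\sqrt n\,(B_n-A)\big)=LV_n+(L_nV_n)^* .
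\end{equation}
Consequently,
\begin{equation}\label{eq:rate}
 \sqrt n\,\Pi(\emp,\Xi)\le\sqrt n\,\|B_n-A\|_2
 \le\frac{b_n'(b+b_n)}{a_n}\,\|V_n\|_2 .
\end{equation}
\end{proposition}

\begin{proof}
We have $T_iA^2T_i=\Sigma_i=S_{i,n}B_n^2S_{i,n}$, so \eqref{eq:secant} holds for
each $i\le n$. Average it over $i$ and use $n^{-1}\sum_iS_{i,n}=I$. This gives
$\cH_n(B_n-A)=AD_n+D_nB_n$ with $D_n=n^{-1}\sum_i(T_i-I)$, which is
\eqref{eq:linear}. The bound follows from \eqref{eq:PiHS} and \eqref{eq:Hbounds}.
\end{proof}

\begin{proposition}\label{prop:maps}
Under \textup{B(2)}, almost surely $L_n\to L$ and $S_{1,n}\to T_1$ strongly on
$\Hbb$, and $\cM_{1,n}^{-1}\to\cM_1^{-1}$ strongly on $\HS$.
\end{proposition}

\begin{proof}
By \eqref{eq:rate} and the strong law in $\HS$, almost surely $B_n\to A$ in $\HS$,
$a_n\to a$ and $b_n\to b$. Fix such an outcome. The sequences $L_n$, $S_{1,n}$,
$S_{1,n}^{-1}$ and $\cM_{1,n}^{-1}$ are then bounded. Write
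$\Gamma_n,\cP_n,\cQ_n$ for the operators attached to $(A,B_n)$, and
$\Gamma,\cP,\cQ$ for those attached to $(A,A)$. By \eqref{eq:PQ} and
\eqref{eq:secant}, the following limits hold in $\HS$:
\begin{align*}
 (L_n-L)R^{1/2}&=B_n-A\to0,\\
 (T_1-S_{1,n})A&=\big(\cQ_n\cM_{1,n}^{-1}(B_n-A)\big)^*\to0,\\
 \cP_n\Gamma X&=XB_n-\cP_n\big(X(B_n-A)\big)\to XA=\cP\Gamma X,\qquad X\in\HS .
\end{align*}
Since $R^{1/2}$, $A$ and $\Gamma$ have dense ranges, (S1) shows that $L_n\to L$,
$S_{1,n}\to T_1$ and $\cP_n\to\cP$ strongly. By (S2) and (S3),
$XS_{1,n}^{-1}\to XT_1^{-1}$ for every $X\in\HS$. Thus $\cM_{1,n}\to\cM_1$ strongly
by \eqref{eq:M}, and (S2) concludes.
\end{proof}

\begin{remark}[Measurability]
By Lemma~\ref{lem:argmin} and \eqref{eq:lip}, $\emp$ is a continuous symmetric
function of the sample on $\K_+^n$. By \eqref{eq:form}, $T_F^\Sigma$ is weakly
continuous in $(F,\Sigma)$ on each of the relatively closed sets where its norm is
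at most $k$. The last display shows that $\cP_n$ is a strongly continuous function
of $B_n$, and $L_n$ is determined on a dense set by $B_n$. The remaining operators
are built from these by products and inverses of positive operators. As the spaces
are separable, all are measurable when evaluated at a vector.
\end{remark}

\subsection{Central Limit Theorem}

It remains to let $n\to\infty$ in \eqref{eq:linear}. We do not need the
coefficients to converge in norm. The sequence $V_n$ is tight, so pointwise
convergence and the bounds \eqref{eq:Hbounds} are enough.

\begin{theorem}\label{thm:clt}
Let $\Sigma_1,\Sigma_2,\dots$ be i.i.d.\ copies of a random covariance $\Sigma$ on
a separable Hilbert space, satisfying \textup{B(2)}. Then
\[
 \Pi(\emp,\Xi)=O_\Pbb(n^{-1/2}),\qquad
 \Pi(\emp,\Xi)=O\big((n^{-1}\log\log n)^{1/2}\big)\quad\text{almost surely},
\]
and, in $\HS$,
\[
 \sqrt n\,\big(\emp^{1/2}-\Xi^{1/2}\big)=\frac1{\sqrt n}\sum_{i=1}^n\xi_i+o_\Pbb(1),
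 \qquad
 \xi_i=\cH^{-1}\big(\Xi^{1/2}(T_i-I)+(T_i-I)\Xi^{1/2}\big).
\]
The $\xi_i$ are i.i.d., centred and square integrable. In particular,
$\sqrt n(\emp^{1/2}-\Xi^{1/2})$ converges in law to the centred Gaussian element of
$\HS$ with the covariance of $\xi_1$.
\end{theorem}

\begin{proof}
The factor in front of $\|V_n\|_2$ in \eqref{eq:rate} tends to $2b^2/a$ almost
surely. Both rates therefore follow from the classical limit theorems for $V_n$.

\emph{Step 1: $\cH_nX\to\cH X$ in probability for each $X\in\HS$.} The event
$\Omega_n=\{a_n\ge a/2\}$ is symmetric in the sample, and $\Pbb(\Omega_n)\to1$. By
exchangeability,
\[
 \E\Big[\mathbf 1_{\Omega_n}\Big\|\cH_nX-\frac1n\sum_{i=1}^n\cM_i^{-1}X\Big\|_2\Big]
 \le\E\Big[\mathbf 1_{\Omega_n}\big\|(\cM_{1,n}^{-1}-\cM_1^{-1})X\big\|_2\Big].
\]
The integrand on the right tends to zero by Proposition~\ref{prop:maps}, and is at
most $6\sqrt{C_1}\,\|X\|_2/a$ by \eqref{eq:Mbounds}. So the expectation tends to
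zero. Moreover, $n^{-1}\sum_i\cM_i^{-1}X\to\cH X$ by the strong law.

\emph{Step 2: the error term.} Define operators on $\HS$ by
\[
 \cJ_nX=LX+(L_nX)^*,\qquad \cJ X=LX+(LX)^*,\qquad \cE_n=\cJ_n-\cH_n\cH^{-1}\cJ .
\]
Then $\xi_i=\cH^{-1}\cJ(R^{1/2}(T_i-I))$, which gives the stated properties of the
$\xi_i$, and \eqref{eq:linear} reads
\[
 \sqrt n\,(B_n-A)-\frac1{\sqrt n}\sum_{i=1}^n\xi_i=\cH_n^{-1}\cE_nV_n .
\]
By \eqref{eq:Hbounds}, both $\sup_n\|\cH_n^{-1}\|_\infty$ and
$W=\sup_n\|\cE_n\|_\infty$ are almost surely finite. By
Proposition~\ref{prop:maps}, (S3) and Step 1, $\cE_nX\to0$ in probability for each
$X\in\HS$.

Let $\varepsilon>0$. Since $V_n$ converges in law, it is tight. So there are
$X_1,\dots,X_k\in\HS$ such that, for every $n$, with probability at least
$1-\varepsilon$, $V_n$ lies within $\varepsilon$ of one of them. On that event,
\[
 \|\cE_nV_n\|_2\le\varepsilon W+\max_{j\le k}\|\cE_nX_j\|_2 .
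\]
Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\cE_nV_n\to0$ in
probability. This proves the expansion, and the central limit theorem in $\HS$
gives the last assertion.
\end{proof}

\begin{remark}\label{rem:lil}
The iterated logarithm cannot be removed. Take $\Hbb=\mathbb R$ and
$\Sigma=\sigma^2$ with $\sigma$ uniform on $\{1,2\}$, so that B(2) holds. Then
$\Pi(\emp,\Xi)=|n^{-1}\sum_i\sigma_i-3/2|$, and the law of the iterated logarithm
gives
\[
 \limsup_{n\to\infty}\Big(\frac{n}{\log\log n}\Big)^{1/2}\Pi(\emp,\Xi)=2^{-1/2}
 \qquad\text{almost surely}.
\]
The rate in \cite[Theorem~4]{SP} must therefore be read as tightness of
$\sqrt n\,\Pi(\emp,\Xi)$, which is how the discussion preceding that theorem
describes it.
\end{remark}

\begin{remark}
If $\kappa_0R\preceq\Sigma\preceq\kappa_1R$ for constants
$0<\kappa_0\le\kappa_1$, then \eqref{eq:rate} gives
\[
 \E\big[\Pi(\emp,\Xi)^2\big]\le\frac{4\kappa_1^3\tr R}{\kappa_0^2\,n},\qquad n\ge1 .
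\]
The bound of this order derived in \cite[Proposition~4]{SP} from the extendible
geodesics of \cite{LPRS} requires $\kappa_1/\kappa_0$ to be close to one. Here the
ratio is arbitrary.
\end{remark}

\end{document}
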